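# Two squares suffice: an elementary proof that the discrete Gaussian is private

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne, Kamath and Steinke proved that discrete Gaussian noise satisfies the same concentrated differential privacy bound as continuous Gaussian noise. Their proof uses the Fourier transform of the Gaussian and the Poisson summation formula. The authors of its Lean formalization reported in 2025 that they knew no simple proof avoiding this machinery. We give one. It expands a sum of two squares, takes a supremum, and completes a square. It uses no integrals, derivatives, complex numbers or quoted inequalities, and it proves the theorem at full strength.

## 1. The theorem

Fix $\sigma>0$ and write
$$
\rho(x)=e^{-x^2/2\sigma^2},\qquad \theta(t)=\sum_{n\in\mathbb Z}\rho(n-t).
$$
For $\mu\in\mathbb Z$, the *discrete Gaussian* $\mathcal N_{\mathbb Z}(\mu,\sigma^2)$ is the distribution $P_\mu(n)=\rho(n-\mu)/\theta(\mu)$ on $\mathbb Z$. The Rényi divergence of order $\alpha>1$ is
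$$
D_\alpha(P\|Q)=\frac1{\alpha-1}\log\sum_n P(n)^\alpha Q(n)^{1-\alpha},
$$
and $D_1(P\|Q)=\sum_n P(n)\log(P(n)/Q(n))$.

Two datasets are *neighbours* if they differ in one entry. A randomized algorithm $M$ satisfies *$\frac12\varepsilon^2$-concentrated differential privacy* [BS16] if $D_\alpha(M(x)\|M(x'))\le\frac12\varepsilon^2\alpha$ for all neighbours $x,x'$ and all $\alpha>1$.

The main theorem of Canonne, Kamath and Steinke is the following.

**Theorem 1** ([CKS20, Proposition 5 and Theorem 4]).

**(a)** For all $\sigma>0$, all $\mu,\nu\in\mathbb Z$ and all real $\alpha\ge1$,
$$
D_\alpha(P_\mu\|P_\nu)\le\frac{\alpha(\mu-\nu)^2}{2\sigma^2},
$$
with equality whenever $\alpha(\mu-\nu)\in\mathbb Z$.

**(b)** Let $\Delta,\varepsilon>0$. Let $q$ be an integer-valued query with $|q(x)-q(x')|\le\Delta$ for all neighbours $x,x'$. Then $M(x)=q(x)+Y$, with $Y\sim\mathcal N_{\mathbb Z}(0,\Delta^2/\varepsilon^2)$, satisfies $\frac12\varepsilon^2$-concentrated differential privacy.

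Section 3 contains the whole proof and depends only on the definitions above.

## 2. Previous proofs and what is new

All the difficulty lies in the inequality
$$
\theta(t)\le\theta(0)\qquad\text{for all }t\in\mathbb R, \tag{$\star$}
$$
which is equivalent to part (a) by formula (4) below. For large $\sigma$ the two sides differ by a relative amount of at most about $4e^{-2\pi^2\sigma^2}$. Crude comparisons of sums with integrals therefore do not prove it.

**The known proof.** In [CKS20, Lemma 6], $(\star)$ is read off from the Poisson summation formula
$$
\theta(t)=\sqrt{2\pi\sigma^2}\,\sum_{k\in\mathbb Z}e^{-2\pi^2\sigma^2k^2}e^{2\pi ikt}.
$$
This is the standard argument in lattice theory [Ban93; MR07, Lemma 2.9], and it remains the one invoked in 2026 (for example [GHH26, Appendix A.1]). It is also the argument formalized in the Lean library SampCert. Its authors write of this theorem: "we are not aware of any simple, alternate proof that avoids this technical machinery" [dM+25, §1.2].

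**Other results that imply $(\star)$.** We know of three, each proved for a different purpose.

- Haviv and Regev [HR13, Proposition 5.1], restated in [ART20, §3], express a positive multiple of $\theta(0)-\theta(t)$ as the squared $L^2$ distance between two periodized Gaussians.
- Fröhlich and Park [FP78] prove Gaussian domination for integer-valued Gaussian fields by correlation inequalities; see [AHPS21, §2]. The one-variable case is equivalent to $(\star)$.
- Regev and Stephens-Davidowitz [RS17, Theorem 2.1] prove
$$\theta(s)^2\theta(t)^2\le\theta(0)^2\,\theta(s+t)\,\theta(s-t)$$
for every lattice. They deduce that $\theta(t)/\theta(0)$ is monotone in $\sigma$ and under refinement of the lattice [RS17, Propositions 4.1 and 4.3]. Either monotonicity theorem gives $(\star)$ after a limiting argument.

**What is new.** Our contribution is the proof. We observe that the single doubling inequality
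$$
2\theta(t)^2\le\theta(0)^2+\theta(0)\theta(2t)
$$
already forces $(\star)$, simply because $\theta$ is bounded. We prove this inequality by writing the difference of its two sides as a sum of two explicit squares. We have not found this route to $(\star)$ or to Theorem 1 in the literature.

| Route to $(\star)$ | Needed beyond rearranging absolutely convergent series |
|---|---|
| Poisson summation | The Fourier transform of the Gaussian, an interchange of sum and integral, and pointwise inversion of Fourier series |
| $L^2$ distance | Integration on the circle, unfolding to the line, and convolution of Gaussians |
| Gaussian domination | Correlation inequalities |
| Monotonicity | The inequality of [RS17], a monotonicity theorem derived from it, and a limit |
| This paper | $A^2+B^2\ge0$ and the supremum of a bounded function |

The Fourier proof is also short once its tools are granted. Ours is short with everything proved.

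**Credit for the ingredients.**

- The doubling inequality is the diagonal case of [RS17, Corollary 2.2, (4c)]. There it is derived from their main theorem, by way of Cauchy–Schwarz and the AM–GM inequality.
- The substitution $(m,n)\mapsto(m+n,m-n)$ is the classical device behind the theta relations of Jacobi and Riemann. We take it from [RS17].
- Applying a quadratic inequality at a supremum is familiar from reflection-positivity arguments, such as [DLS78].
- Step 3 below is the usual completion of the square, as in [CKS20].

## 3. Proof of Theorem 1

Reindexing shows that $\theta$ is even and has period $1$. For each integer $k\ge0$, at most two points $x\in\mathbb Z-t$ satisfy $k\le|x|<k+1$. Hence
$$
0<\theta(0)\le S:=\sup_{t\in\mathbb R}\theta(t)\le2\sum_{k\ge0}\rho(k)<\infty .
$$
The same bound holds at every scale $\sigma$, so the series in Steps 1–3 converge absolutely.

**Step 1: two squares.** Let $r(x)=e^{-x^2/4\sigma^2}$. Since $(x+y)^2+(x-y)^2=2x^2+2y^2$,
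$$
r(x+y)\,r(x-y)=\rho(x)\rho(y). \tag{1}
$$
Fix $t\in\mathbb R$ and put $\varphi(k)=r(k)-r(k-2t)$. Multiplying out and applying (1) to each of the four terms gives
$$
\begin{aligned}
\varphi(m+n)\,\varphi(m-n)={}&\rho(m)\rho(n)+\rho(m-2t)\rho(n)\\
&-\rho(m-t)\rho(n-t)-\rho(m-t)\rho(n+t).
\end{aligned}\tag{2}
$$
As $(m,n)$ runs over $\mathbb Z^2$, the pair $(m+n,m-n)$ runs exactly once over the pairs of integers that are both even or both odd. Summing (2) over $\mathbb Z^2$ and using $\theta(-t)=\theta(t)$ therefore gives
$$
\boxed{\ \Big(\sum_{k\text{ even}}\varphi(k)\Big)^{2}+\Big(\sum_{k\text{ odd}}\varphi(k)\Big)^{2}=\theta(0)^2+\theta(0)\theta(2t)-2\theta(t)^2 .\ }\tag{3}
$$

**Step 2: the supremum.** The left side of (3) is nonnegative, and both $\theta(0)$ and $\theta(2t)$ are at most $S$. So $\theta(t)^2\le\theta(0)S$ for every $t$. Taking the supremum over $t$ gives $S^2\le\theta(0)S$, that is, $S\le\theta(0)$. This is $(\star)$.

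**Step 3: the divergence.** Let $d=\mu-\nu$ and $\alpha>1$. We have $\theta(\mu)=\theta(\nu)=\theta(0)$ and
$$
\alpha(n-\mu)^2+(1-\alpha)(n-\nu)^2=(n-\nu-\alpha d)^2-\alpha(\alpha-1)d^2 .
$$
Hence $\sum_nP_\mu(n)^\alpha P_\nu(n)^{1-\alpha}=e^{\alpha(\alpha-1)d^2/2\sigma^2}\,\theta(\alpha d)/\theta(0)$, and so
$$
D_\alpha(P_\mu\|P_\nu)=\frac{\alpha d^2}{2\sigma^2}+\frac1{\alpha-1}\log\frac{\theta(\alpha d)}{\theta(0)}. \tag{4}
$$
The last term is at most $0$ by $(\star)$. It equals $0$ when $\alpha d\in\mathbb Z$, by periodicity.

For $\alpha=1$, let $Y\sim P_0$. Then $\mathbb EY=0$ by symmetry, so
$$
D_1(P_\mu\|P_\nu)=\frac{\mathbb E[(Y+d)^2-Y^2]}{2\sigma^2}=\frac{d^2}{2\sigma^2}.
$$
This proves (a). For (b), apply (a) with $\mu=q(x)$, $\nu=q(x')$ and $\sigma=\Delta/\varepsilon$. ∎

## 4. Companion results

Nothing in this section is needed for Theorem 1. It shows that the other principal guarantees of [CKS20] also need no Fourier analysis. Throughout, $Y\sim\mathcal N_{\mathbb Z}(0,\sigma^2)$.

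### 4.1 Consequences of Section 3

**Multivariate noise** [CKS20, Theorem 14]. Suppose coordinate $j$ of an integer-valued query receives independent noise $\mathcal N_{\mathbb Z}(0,\sigma_j^2)$. The sum defining $D_\alpha$ factors over the coordinates, so Theorem 1(a) gives
$$
D_\alpha(M(x)\|M(x'))\le\frac\alpha2\sum_j\frac{(q_j(x)-q_j(x'))^2}{\sigma_j^2}.
$$

**Utility** [CKS20, Lemma 16 and Corollary 17]. Since $e^{sn}\rho(n)=e^{\sigma^2s^2/2}\rho(n-\sigma^2s)$, inequality $(\star)$ gives
$$
\mathbb E\,e^{sY}\le e^{\sigma^2s^2/2}\qquad(s\in\mathbb R).
$$
Markov's inequality with $s=\lambda/\sigma^2$ yields $\Pr[Y\ge\lambda]\le e^{-\lambda^2/2\sigma^2}$ for $\lambda\ge0$. By symmetry,
$$
1+\tfrac12s^2\,\mathbb EY^2\le\mathbb E\cosh(sY)=\mathbb E\,e^{sY}\le e^{\sigma^2s^2/2},
$$
and letting $s\to0$ yields $\operatorname{Var}Y\le\sigma^2$.

**The normalizing constant** [CKS20, Fact 19]. Integrating $(\star)$ over one period gives
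$$
\theta(0)\ge\int_0^1\theta=\int_{\mathbb R}\rho=\sqrt{2\pi\sigma^2}.
$$
This bound is the only place where the analysis of the exact sampler in [CKS20] uses Poisson summation.

### 4.2 Approximate differential privacy

An algorithm $M$ is *$(\varepsilon,\delta)$-differentially private* if $\Pr[M(x)\in E]\le e^\varepsilon\Pr[M(x')\in E]+\delta$ for all neighbours $x,x'$ and all events $E$.

The second privacy theorem of [CKS20] is the discrete analogue of [BW18, Theorem 8]. It is proved in [CKS20] through privacy loss random variables. The classical Neyman–Pearson argument gives it directly.

**Theorem 2** ([CKS20, Theorem 7]). Let $\varepsilon>0$ and let $\Delta$ be a positive integer. Let $q$ be an integer-valued query with $|q(x)-q(x')|\le\Delta$ for all neighbours. Then $M(x)=q(x)+Y$ is $(\varepsilon,\delta)$-differentially private for
$$
\delta=\Pr\Big[Y>\frac{\varepsilon\sigma^2}{\Delta}-\frac\Delta2\Big]-e^\varepsilon\Pr\Big[Y>\frac{\varepsilon\sigma^2}{\Delta}+\frac\Delta2\Big]. \tag{5}
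$$
No smaller $\delta$ works if some pair of neighbours attains the difference $\Delta$.

*Proof.* Fix neighbours $x,x'$. After translating $\mathbb Z$, and reflecting it if necessary, $M(x)$ and $M(x')$ are distributed as $Y+d$ and $Y$ for an integer $0\le d\le\Delta$. The least admissible $\delta$ for this pair is
$$
\delta_d=\max_{E\subseteq\mathbb Z}\big(P_d(E)-e^\varepsilon P_0(E)\big).
$$
The maximum is attained at $E_d=\{n:P_d(n)>e^\varepsilon P_0(n)\}$. This set is empty for $d=0$ and equals $\{n:n>\varepsilon\sigma^2/d+d/2\}$ otherwise.

In both cases $Y+d\in E_d$ implies $Y+\Delta\in E_d$. Thus
$$
\delta_d\le P_\Delta(E_d)-e^\varepsilon P_0(E_d)\le\delta_\Delta .
$$
Evaluating at $E_\Delta$ shows that $\delta_\Delta$ is the quantity (5). ∎

*Remark.* The statement in [CKS20] allows any real $\Delta>0$. Since $q$ is integer-valued, one may replace $\Delta$ by $\lfloor\Delta\rfloor$, taking $\delta=0$ if $\Delta<1$. This replacement is necessary. For a counting query with $\sigma=1$ and $\varepsilon=3$, the value of (5) at $\Delta=3/2$ minus the true optimum $\delta_1$ is
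$$
P_0(2)-e^3P_0(3)=\frac{e^{-2}-e^{-3/2}}{\theta(0)}<0 .
$$
Theorem 1 needs no such restriction.

## References

- **[AHPS21]** M. Aizenman, M. Harel, R. Peled, J. Shapiro. Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models. arXiv:2110.09498.
- **[ART20]** I. Agarwal, O. Regev, Y. Tang. Nearly optimal embeddings of flat tori. arXiv:2005.00098.
- **[Ban93]** W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. *Math. Ann.* 296 (1993).
- **[BS16]** M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016-B.
- **[BW18]** B. Balle, Y.-X. Wang. Improving the Gaussian mechanism for differential privacy: analytical calibration and optimal denoising. ICML 2018.
- **[CKS20]** C. L. Canonne, G. Kamath, T. Steinke. The discrete Gaussian for differential privacy. NeurIPS 2020. arXiv:2004.00010.
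- **[DLS78]** F. J. Dyson, E. H. Lieb, B. Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. *J. Stat. Phys.* 18 (1978).
- **[dM+25]** M. de Medeiros, M. Naveed, T. Lepoint, T. Kahsai, T. Ravitch, S. Zetzsche, A. Joshi, J. Tassarotti, A. Albarghouthi, J.-B. Tristan. Verified foundations for differential privacy. *Proc. ACM Program. Lang.* 9 (PLDI), Article 191 (2025). arXiv:2412.01671.
- **[FP78]** J. Fröhlich, Y. M. Park. Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. *Comm. Math. Phys.* 59 (1978).
- **[GHH26]** Y. Gao, X. Han, H. Hu. Gaussian difference dynamics: breaking the $2^{n/2}$ barrier for the shortest vector problem and discrete Gaussian sampling. arXiv:2611.04336.
- **[HR13]** I. Haviv, O. Regev. The Euclidean distortion of flat tori. *J. Topol. Anal.* 5 (2013). Preliminary version in APPROX 2010.
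- **[MR07]** D. Micciancio, O. Regev. Worst-case to average-case reductions based on Gaussian measures. *SIAM J. Comput.* 37 (2007).
- **[RS17]** O. Regev, N. Stephens-Davidowitz. An inequality for Gaussians on lattices. *SIAM J. Discrete Math.* 31 (2017). arXiv:1502.04796.
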